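\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\sa}{\mathsf a}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
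\numberwithin{equation}{section}
\title[Optimal Weyl law for quantized tori]{Optimal remainder and coupling range in the Weyl law for quantized tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We perturb the Toeplitz quantization of a smooth complex-valued function on $\T^{2d}$ by $\delta$ times an $N^d\times N^d$ matrix with independent, identically distributed entries. For polynomially small $\delta$ we prove a Weyl law whose remainder is governed by a neighbourhood of width $N^{-2/3}$, instead of $N^{-1/2}$, of the boundary of the counting domain. The exponent $2/3$ is optimal, and no non-degeneracy of the symbol is assumed. We also show, for every entry law of mean $0$ and variance $1$, that the empirical eigenvalue measure converges almost surely to its classical limit for all symbols if and only if $\delta N^{d/2}\to0$ and $\log\delta=o(N)$.
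\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Toeplitz quantization turns a function $p$ on $\T^{2d}=\R^{2d}/\Z^{2d}$ into a matrix $p_N$ of size $n=N^d$; see Section~\ref{s:calc}. A standard example is the \emph{Scottish flag operator}, with symbol
\begin{equation}\label{flag}
p(x,\xi)=\cos2\pi x+i\cos2\pi\xi .
\end{equation}
The eigenvalues of $p_N$ can be very unstable. After adding a small random matrix $\delta Q$, they spread out according to the measure $\mu=(p_0)_*(d\rho)$, where $p_0$ is the principal symbol. The subject of this paper is the remainder
\[
\cE_N(\Omega)=\#\big(\Spec(p_N+\delta Q)\cap\Omega\big)-N^d\mu(\Omega),\qquad\Omega\subset\C .
\]
Following Hager and Sj\"ostrand \cite{HS}, it was estimated in expectation by Christiansen and Zworski \cite{CZ} and with high probability by Vogel \cite{Vo}. These works assume that, for some $\kappa\in\,]0,1]$,
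\begin{equation}\label{vol}
\mathrm{Vol}\{\rho\in\T^{2d};\ |p_0(\rho)-z|^2\le t\}=O(t^\kappa)\quad\text{uniformly for $z$ near }\partial\Omega .
\end{equation}
The best remainder obtained in \cite{Vo} is the following.

\begin{thm}[{\cite[Theorem 3, Corollary 4]{Vo}}]\label{t:vogel}
Let $\Omega$ be a bounded simply connected Lipschitz domain satisfying \eqref{vol} with $\kappa>1/2$. Let $Q$ have independent standard complex Gaussian entries, and let $\delta=N^{-s}/C$ with $s\ge(d+1)/2+\kappa$ and $C$ large. With probability $1-O(N^{-\infty})$,
\[
\cE_N(\Omega)=O\big(N^{d-\frac12(2\kappa-1)}(\log N)^{(2\kappa-1)/\kappa}\big).
\]
\end{thm}

This is the error made by moving every eigenvalue by $N^{-1/2}$, the scale of the uncertainty principle. We show that the correct scale is $N^{-2/3}$. We also remove \eqref{vol} and find the exact range of $\delta$ in which the Weyl law holds for all symbols.

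\section{Main result}
Let $h=1/(2\pi N)$ and $p=p_0+hp_1$, where $p_0\in C^\infty(\T^{2d})$ is fixed and $p_1$ stays bounded in $C^\infty(\T^{2d})$ as $N$ varies. The entries of $Q$ are independent copies of a fixed complex random variable $q$ with
\[
\E q=0,\qquad\E|q|^2=1 .
\]
For $\delta>0$, the natural measure of the size of $\delta Q$ is
\[
\sigma=\delta N^{d/2}.
\]
Write $\partial_t\Omega=\partial\Omega+D(0,t)$. Let $\mathcal L(C_0)$ be the class of non-empty Borel sets $\Omega\subset D(0,C_0)$ such that
\begin{equation}\label{reg}
\mathrm{Area}\big(\partial_t\Omega\cap D(z,R)\big)\le C_0\,tR\qquad\text{for all }z\in\C,\ 0<t\le R .
\end{equation}
Every bounded Lipschitz domain belongs to such a class. Put
\[
\cR_\Omega(r)=\int_{\T^{2d}}\frac{r}{r+\dist(p_0(\rho),\partial\Omega)}\,d\rho .
\]

\begin{thm}\label{t:main}
Assume $\E|q|^4<\infty$ and fix $K,C_0\ge1$. Let $N\ge3$, $\sigma\le1$, and
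\[
r_*=\begin{cases}\sigma+N^{-2/3}&\text{if }\delta\ge N^{-K},\\
\sigma+\big(N^{-1}\log\delta^{-1}\big)^{1/2}&\text{if }\delta<N^{-K}.\end{cases}
\]
With probability at least $1-CN^{-K}$ we have, simultaneously for all $\Omega\in\mathcal L(C_0)$ and all $r\in[r_*,1]$,
\begin{equation}\label{main}
|\cE_N(\Omega)|\le C(\log N)^2\Big(N^d\,\cR_\Omega(r)+\frac1r\Big).
\end{equation}
The constant $C$ depends only on $d$, $p$, $K$, $C_0$ and the law of $q$.
\end{thm}

Since $\cR_\Omega(r)\ge cr$, the term $1/r$ can be dropped when $d\ge2$. If $\mu(\partial_t\Omega)=O(t^\gamma)$ with $0<\gamma\le1$, then $\cR_\Omega(r)=O(r^\gamma\log(2/r))$. Covering $\partial\Omega$ by $O(1/t)$ discs shows that \eqref{vol} gives $\gamma=2\kappa-1$. Hence:

\begin{cor}\label{c:main}
Assume $\E|q|^4<\infty$. Let $\Omega\in\mathcal L(C_0)$ satisfy \eqref{vol} with $\kappa>1/2$, and let $N^{-K}\le\delta\le N^{-d/2-2/3}$. If $d\ge2$ or $\kappa\le3/4$, then with probability $1-O(N^{-K})$,
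\[
\cE_N(\Omega)=O\big(N^{d-\frac23(2\kappa-1)}(\log N)^3\big).
\]
\end{cor}

For $\kappa=1$ the power $N^{d-1/2}$ of Theorem~\ref{t:vogel} becomes $N^{d-2/3}$. The exponent $2/3$ cannot be increased, even for one fixed domain.

\begin{thm}\label{t:opt}
Let $d\ge2$ and $\kappa=1$, or $d\ge1$ and $\kappa=3/4$. Assume $\E|q|^4<\infty$ and $\delta=o(N^{-d/2-2/3})$. There are a trigonometric polynomial $p$ and a bounded simply connected Lipschitz domain $\Omega$, both independent of $N$ and satisfying \eqref{vol}, such that for infinitely many $N$
\[
\PP\Big(|\cE_N(\Omega)|\ge cN^{d-\frac23(2\kappa-1)}(\log N)^{-2}\Big)\ge\frac13 .
\]
\end{thm}

Corollary~\ref{c:main} leaves out the case $d=1$, $\kappa>3/4$. In that case $\partial\Omega$ consists of regular values of $p_0$. Indeed, near a critical point a rectangle with sides $t$ and $t^{1/2}$ is mapped into a disc of radius $O(t)$, which forces $\kappa\le3/4$. Theorem~\ref{t:main} then gives $N^{1/2}$ up to logarithms, the best possible bound that is simultaneous in $\Omega$ (Remark~\ref{r:opt}). For a fixed domain and Gaussian noise there is again a gain.

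\begin{thm}\label{t:d1}
Let $d=1$, let $q$ be a standard complex Gaussian, and let $N^{-K}\le\delta\le N^{-5/4}$. Fix $\Omega\in\mathcal L(C_0)$ such that $\partial\Omega$ contains no critical value of $p_0$. Then $\E|\cE_N(\Omega)|=O_\varepsilon(N^{1/4+\varepsilon})$ for every $\varepsilon>0$.
\end{thm}

Finally, let $\mu_N$ be the empirical eigenvalue measure of $p_N+\delta Q$. The next theorem needs no moment beyond the second, and allows any joint law of the matrices for different $N$.

\begin{thm}\label{t:conv}
For a sequence $\delta=\delta_N>0$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\delta N^{d/2}\to0$ and $N^{-1}\log\delta\to0$;
\item[(b)] for every symbol $p$, $\mu_N\rightharpoonup\mu$ almost surely;
\item[(c)] for every symbol $p$, $\mu_N\rightharpoonup\mu$ in probability.
\end{enumerate}
\end{thm}

We do not claim that the logarithms, the second value of $r_*$, or the exponent in Theorem~\ref{t:d1} are optimal. We also leave open whether the remainder is smaller when $d\ge2$ and $\partial\Omega$ consists of regular values.

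\subsection{Related results}
Almost sure convergence of $\mu_N$ was conjectured in \cite{CZ}. It was proved in \cite[Corollary 9]{Vo} under \eqref{vol}, with four moments, for $\delta=N^{-s}/C$ and $s>d/2+1$. Oltman \cite{Ol} extended it to K\"ahler manifolds, again under \eqref{vol}. He allows Gaussian noise with $e^{-N^\beta}\ll\delta\ll N^{-d/2-\varepsilon}$ for some $\beta<1/2$, or noise of finite variance with $\delta=N^{-d}$. No\"el \cite{No} treats rough symbols and Bertoni \cite{Be} diagonal noise. Both keep a volume condition, and neither goes below the scale $N^{-1/2}$. For Gaussian noise and $\delta=e^{-N^\beta}$, Theorem~\ref{t:main} improves the exponent of \cite[Corollary 6]{Vo} if $\kappa<1$ and recovers it if $\kappa=1$; the probability bound there is stronger than ours.

The scale $h^{2/3}$ is known from resolvent estimates at the boundary of the pseudospectrum \cite{DSZ}. Finer descriptions of the eigenvalues of one-dimensional models are given in \cite{Vo2,NV}. Exponentially small singular values of the $\bar\partial$ operator are counted in \cite{HSV}.

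Deterministic equivalents for $\log|\det(M+\delta Q)|$ appear in \cite{BPZ,VZ}. Han and Song \cite{HaS} compare a log-determinant with the logarithm of the second moment, up to $o(n)$, for general variance profiles, diagonal shifts and non-atomic laws. We make the same comparison up to $O(\log^2n)$, by a different argument. Exposing a determinant row by row is classical; see \cite{NgV}.

\subsection{Outline of this paper}
The matrix $p_N-z$ typically has about $N^{d-1}$ tiny singular values. In \cite{HS,Vo} their contribution to the log-determinant is an error term, and this produces the scale $N^{-1/2}$. We compute that contribution and show that it varies slowly with $z$. Sections~\ref{s:calc} and~\ref{s:det} do this down to the scale $N^{-2/3}$, and Section~\ref{s:small} shows that little changes below it. Section~\ref{s:rand} and Appendix~\ref{s:app} deal with the noise. The theorems are proved in Sections~\ref{s:count}--\ref{s:opt}.

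\subsection{Notation}
We put $P=p_N$, $A=P-z$, $X=P+\delta Q$ and $U(z)=\log|\det(X-z)|$. The point $z$ ranges over a fixed large disc $\DD$, and $dz$ is Lebesgue measure. We write $a\lesssim b$ for $a\le Cb$. Constants are independent of $N,\delta,z,r,\eta$, and $N$ is assumed large. Our Poisson bracket is $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$.

\section{Semiclassical calculus}\label{s:calc}
\subsection{Quantization of the torus}
Let $\mathbf e_j$, $j\in(\Z/N\Z)^d$, be the standard basis of $\C^n$. For $k=(k',k'')\in\Z^{2d}$ define the unitary matrix $W_k$ by $W_k\mathbf e_j=e^{i\pi(2j-k'')\cdot k'/N}\mathbf e_{j-k''}$. The quantization of $a=\sum\hat a(k)e^{2\pi ik\cdot\rho}$ used in \cite{CZ,Vo} is $a_N=\sum\hat a(k)W_k$. We have
\begin{equation}\label{weyl}
W_k^*=W_{-k},\qquad W_kW_l=e^{i\pi(k''\cdot l'-k'\cdot l'')/N}W_{k+l},\qquad\tr W_k=0\ \text{ if }k\notin N\Z^{2d}.
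\end{equation}
In particular $(a_N)^*=\bar a_N$ and $\|a_N\|\le\sum|\hat a(k)|$.

Call $a$ \emph{tame} if $|\partial^\alpha a|\le C_\alpha h^{-M-2|\alpha|/3}$ for some $M$ and all $\alpha$. The modes $|k|\ge N/2$ of a tame symbol contribute $O(h^\infty)$. So for tame $a,a'$,
\begin{equation}\label{trace}
\tr(a_Na'_N)=n\int aa'\,d\rho+O(h^\infty).
\end{equation}
If $c$ is bounded in $C^\infty$ and $a$ is tame, Taylor expansion of the phase in \eqref{weyl} gives, in operator norm,
\begin{equation}\label{moyal}
c_Na_N=\Big(ca+\frac h{2i}\{c,a\}+\sum_{2\le j<J}h^jB_j(c,a)\Big)_N+O(h^{J/3-M-2d-1}).
\end{equation}
Here $B_j$ is bilinear and takes $j$ derivatives of each argument. If $a$ is also bounded in $C^\infty$, the same expansion gives $c_Na_N=(ca+\frac h{2i}\{c,a\}+h^2c')_N$ with $c'$ bounded in $C^\infty$. Thus the self-adjoint matrix $Z=A^*A-AA^*$, which does not depend on $z$, satisfies
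\begin{equation}\label{comm}
\|\ad_Z^jA\|\le C_jh^{2j}.\qquad\text{Similarly,}\quad\|\ad_A^jc_N\|\le C_jh^j .
\end{equation}

\subsection{Symbols depending on the Poisson bracket}
For $w\in\C$, $b\in\R$ and $\eta>0$ put $\Lambda=(|w|^2+|b|+\eta^2)^{1/2}$. Let $\Gamma^\nu$ be the class of functions $F(w,b)$, depending on the parameter $\eta$, such that
\[
|\partial_{w,\bar w}^\alpha\partial_b^jF|\le C_{\alpha,j}\Lambda^{\nu-|\alpha|-2j}.
\]
The operators $\sa=w-b\partial_{\bar w}$ and $\sa^\dagger=\bar w+b\partial_w$ map $\Gamma^\nu$ to $\Gamma^{\nu+1}$, and $\sa\sa^\dagger=\sa^\dagger\sa-2b$. Set
\[
\beta=h\{\Rea p,\Ima p\},\qquad\Op(F)=\big(F(p-z,\beta)\big)_N .
\]
On the torus, $\Lambda$ is evaluated at $(w,b)=(p-z,\beta)$, and $\lambda=\lambda(z,\eta)\ge\eta$ denotes its minimum. We call $(z,\eta)$ \emph{admissible} if
\[
z\in\DD,\qquad\eta\le1,\qquad\eta^2\lambda\ge c_0h^2,
\]
where $c_0>0$ is a fixed small constant. This holds for all $z\in\DD$ when $N^{-2/3}\le\eta\le1$. It implies $h^{2/3}\lesssim\Lambda\lesssim1$ and $\eta\gtrsim h$.

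\begin{lem}\label{l:comp}
Let $(z,\eta)$ be admissible and $F\in\Gamma^\nu$. Then $F(p-z,\beta)$ is tame. Up to an error of any prescribed order in $h$, both $A\Op(F)-\Op(\sa F)$ and $A^*\Op(F)-\Op(\sa^\dagger F)$ are quantizations of tame symbols bounded by $Ch^2\Lambda^{\nu-2}$.
\end{lem}
\begin{proof}
Let $a=F(p-z,\beta)$. All derivatives of $\beta$ are $O(h)=O(\Lambda)$, so $|\partial^\alpha a|\lesssim\Lambda^{\nu-|\alpha|}$. The terms with $j\ge2$ in \eqref{moyal} are therefore $O(h^j\Lambda^{\nu-j})=O(h^2\Lambda^{\nu-2})$. Moreover,
\[
\frac h{2i}\{p,a\}=-\beta\,\partial_{\bar w}F+\frac h{2i}\{p,\beta\}\,\partial_bF,
\]
and the last term is $O(h^2\Lambda^{\nu-2})$. The proof for $A^*$ is the same.
\end{proof}

The errors of arbitrarily high order are harmless below, and we omit them.

\subsection{The model operator}
The following symbols come from Mehler's formula for the harmonic oscillator. Let $\theta=\tanh(tb)/b$, with $\theta=t$ when $b=0$. Put $k_t=(1-b\theta)e^{-\theta|w|^2}$ and
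\[
J_i=\int_0^\infty\frac{e^{-t\eta^2-\theta|w|^2}}{\cosh^i(tb)}\,dt\quad(i=1,2),\qquad E=wJ_2,\qquad\Pi=\eta^2\int_0^\infty e^{-t\eta^2}k_t\,dt .
\]

\begin{lem}\label{l:model}
We have $J_1\in\Gamma^{-2}$, $E\in\Gamma^{-1}$, $\Pi\in\Gamma^0$, and
\begin{equation}\label{model}
\sa\Pi=\eta^2E,\qquad\sa^\dagger E=1-\Pi,\qquad\tfrac12(\sa^\dagger\sa+\sa\sa^\dagger)J_1=1-\eta^2J_1 .
\end{equation}
Moreover $\Pi(w,0)=\eta^2/(|w|^2+\eta^2)$, and for $b=O(h)$,
\begin{equation}\label{Pibound}
0\le\Pi\lesssim\frac{\eta^2}{|w|^2+\eta^2}+\frac{h^2}{(|w|^2+h)^2}.
\end{equation}
\end{lem}
\begin{proof}
Direct computation gives $\sa k_t=\cosh^{-2}(tb)\,we^{-\theta|w|^2}$ and $\sa^\dagger\sa k_t=-\partial_tk_t$. Hence $e^{tb}k_t=e^{-\theta|w|^2}/\cosh(tb)$ solves the heat equation for $\sa^\dagger\sa-b=\frac12(\sa^\dagger\sa+\sa\sa^\dagger)$. Integration against $e^{-t\eta^2}dt$ gives \eqref{model}.

Let $S=\min(t,1/|b|)$. Then $\theta\asymp S$, $|\partial_b^j\theta|\lesssim S^{j+1}$ and $|\partial_b^j\cosh^{-i}(tb)|\lesssim S^je^{-t|b|/2}$. With $k=|\alpha|/2+j$ this yields
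\[
|\partial^\alpha_{w,\bar w}\partial_b^jJ_i|\lesssim\int_0^\infty S^ke^{-t(\eta^2+|b|/2)-cS|w|^2}dt .
\]
The range $t\le1/|b|$ contributes $O(\Lambda^{-2k-2})$. The rest contributes $O(|b|^{-k-1}e^{-c\Lambda^2/|b|})$, which is also $O(\Lambda^{-2k-2})$. So $J_i\in\Gamma^{-2}$, $E\in\Gamma^{-1}$ and $\Pi=1-\sa^\dagger E\in\Gamma^0$. Finally, \eqref{Pibound} follows from $0\le k_t\le2e^{-ct|w|^2}+2e^{-c|w|^2/h}$.
\end{proof}

\section{Log-determinant estimates}\label{s:det}
Let $s_j=s_j(z)$ be the singular values of $A$, and put
\[
\Phi_\eta(z)=\frac12\sum_j\log(s_j^2+\eta^2),\qquad\cM_\eta(z)=\eta\partial_\eta\Phi_\eta(z)=\sum_j\frac{\eta^2}{s_j^2+\eta^2}.
\]
We compare these with the classical quantities
\begin{gather*}
\phi_\eta(z)=\frac12\int\log(|p-z|^2+\eta^2)\,d\rho,\qquad\cD_\eta(z)=\int\frac{d\rho}{|p-z|^2+\eta^2},\\
\cB_\eta(z)=\int\big(\Pi(p-z,\beta)-\Pi(p-z,0)\big)\,d\rho .
\end{gather*}
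Note that $\cD_\eta\gtrsim1$ and $\int_\DD\cD_\eta\,dz\lesssim\log(2/\eta)$ for $\eta\le1$.

\begin{prop}\label{p:trace}
If $(z,\eta)$ is admissible, then
\[
\cM_\eta=n\eta^2\cD_\eta+n\cB_\eta+O(nh^2\lambda^{-1}\cD_\eta),\qquad|\nabla\cB_\eta|\lesssim h^2\lambda^{-2}\cD_\eta .
\]
\end{prop}
\begin{proof}
1. Write $\hat\Pi=\Op(\Pi)$, $\hat E=\Op(E)$ and $R=(A^*A+\eta^2)^{-1}$. By Lemmas~\ref{l:comp} and~\ref{l:model},
\[
A\hat\Pi=\eta^2\hat E+Y_1,\qquad A^*\hat E+\hat\Pi=1+Y_2,
\]
where $Y_1$ and $Y_2$ have tame symbols of size $O(h^2\Lambda^{-2})$ and $O(h^2\Lambda^{-3})$. Solving these equations gives
\[
\hat\Pi-\eta^2R=\eta^2RY_2+RA^*Y_1,\qquad\hat E-AR=ARY_2+\eta^{-2}(ARA^*-1)Y_1 .
\]
Let $y=\|Y_2\|_\HS+\eta^{-1}\|Y_1\|_\HS$. Then $\|\hat\Pi-\eta^2R\|_\HS\le y$ and $\|\hat E-AR\|_\HS\le y/\eta$. Taking the trace of the first identity and inserting these bounds,
\[
\tr\hat\Pi-\cM_\eta=\tr(\hat\Pi Y_2)+\tr(\hat E^*Y_1)+O(y^2).
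\]
By \eqref{trace}, the two traces on the right are $O(nh^2\int\Lambda^{-3}d\rho)$. By admissibility, so is $y^2\lesssim nh^4\eta^{-2}\int\Lambda^{-4}d\rho$. Since $\int\Lambda^{-3}d\rho\le\lambda^{-1}\cD_\eta$, the first claim follows from \eqref{trace} applied to $\hat\Pi$.

2. Write $\Pi(w,b)-\Pi(w,0)=bG(w,b)$, with $G=\int_0^1(\partial_b\Pi)(w,tb)\,dt$. Differentiation under the integral gives $|\partial_bG|\lesssim(|w|^2+\eta^2)^{-2}$. The identity $b\,\partial_bG=\partial_b\Pi-G$ gives $|b\,\partial_bG|\lesssim(|w|^2+\eta^2)^{-1}$. Together,
\[
|\partial_bG|\lesssim\Lambda^{-2}(|w|^2+\eta^2)^{-1}.
\]
The integral of a Poisson bracket over the torus vanishes. Therefore
\[
0=\int h\{\Rea p,G(p-z,\beta)\}\,d\rho=-\partial_{\Ima z}\cB_\eta+\int h\{\Rea p,\beta\}\,\partial_bG\,d\rho .
\]
As $h\{\Rea p,\beta\}=O(h^2)$, this bounds $\partial_{\Ima z}\cB_\eta$. For $\partial_{\Rea z}\cB_\eta$, use the bracket with $\Ima p$.
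\end{proof}

For $N^{-2/3}\le r\le1$ and $\eta=r$ we have $h^2\lambda^{-1}\le r^2$ and $h^2\lambda^{-2}\le r$. With \eqref{Pibound} we get, for such $r$,
\begin{equation}\label{Mbound}
\cM_r\lesssim nr^2\cD_r+n\int\frac{h^2\,d\rho}{(|p-z|^2+h)^2}.
\end{equation}

\begin{prop}\label{p:det}
For $0<r\le1$ there is a function $v_r\in C^1(\DD)$ such that, whenever $(z,r)$ is admissible and $\lambda=\lambda(z,r)$,
\[
\Phi_r=n\phi_r+nv_r+O\big(nh^2\lambda^{-1}\cD_r\log(2/r)\big),\qquad|\nabla v_r|\lesssim h+h^2\lambda^{-2}\cD_r\log(2/r).
\]
\end{prop}
\begin{proof}
Put $v_r=\Phi_1/n-\phi_1-\int_r^1\cB_\eta\,d\eta/\eta$ and integrate Proposition~\ref{p:trace} against $d\eta/\eta$ over $[r,1]$. It remains to check that $\nabla(\Phi_1/n-\phi_1)=O(h)$. The calculus gives $(A^*A+1)^{-1}=((|p-z|^2+1)^{-1})_N+O(h)$. Hence
\[
\partial_z\Phi_1=-\tfrac12\tr\big((A^*A+1)^{-1}A^*\big)=n\,\partial_z\phi_1+O(nh).\qedhere
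\]
\end{proof}

\section{Small singular values}\label{s:small}
\begin{prop}\label{p:small}
Fix $K\ge1$. For $z\in\DD$ and $N^{-2/3}\le r\le1$,
\begin{equation}\label{small}
\sum_{j:\ s_j\ge h^K}\frac1{s_j^2+r^2}\lesssim n\cD_r\log N .
\end{equation}
Consequently, for $N^{-K}\le\eta\le r$,
\begin{equation}\label{flat}
\cM_\eta=n\cB_r+O(nr^2\cD_r\log N).
\end{equation}
\end{prop}
\begin{proof}
1. Let $T=A^*A+AA^*+r^2$. Apply Lemma~\ref{l:comp} to the last identity in \eqref{model}, with $\eta=r$. We get $1=A^*F_1+AF_2+rF_3$, where each $F_i$ has a tame symbol of size $O(\Lambda^{-1})$. The matrices $T^{-1/2}A^*$, $T^{-1/2}A$ and $rT^{-1/2}$ are contractions. So \eqref{trace} gives
\[
\tr T^{-1}=\|T^{-1/2}\|_\HS^2\lesssim n\cD_r .
\]
Let $e,f$ be unit vectors with $Ae=sf$ and $A^*f=se$, where $s\ge h^K$. To prove \eqref{small} it suffices to show that
\begin{equation}\label{goal}
\langle T^{-1}e,e\rangle\gtrsim\frac1{(s^2+r^2)\log N}.
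\end{equation}
We will use that, for every matrix $B$,
\begin{equation}\label{ident}
\langle Be,e\rangle=\langle Bf,f\rangle+s^{-1}\langle[A,B]e,f\rangle .
\end{equation}

2. Suppose $s\ge r/10$. We have $\langle Ze,e\rangle=s^2-\|A^*e\|^2$ and $\langle Zf,f\rangle\ge-s^2$. Taking $B=Z$ in \eqref{ident} and using \eqref{comm}, we get $\|A^*e\|^2\le2s^2+Ch^2/s$. Thus $\langle Te,e\rangle\lesssim s^2+r^2$, which implies \eqref{goal}.

3. From now on $s<r/10$. We first show, by an Agmon-type iteration, that $f$ is small where $Z$ is very negative. Let $\chi\in C^\infty(\R;[0,1])$ equal $1$ on $]-\infty,-1]$ and $0$ on $[0,\infty[$. By \eqref{comm} and the Fourier representation of $\chi'$,
\begin{equation}\label{cut}
\|[A,\chi(Z/\tau+k)]\|\le C_1h^2/\tau\qquad(\tau>0,\ k\in\R).
\end{equation}
Let $E_-$ and $E_+$ be spectral projections of $Z$ onto a left and a right half-line at distance $r^2$. For $Y=A$ or $A^*$ we have $E_-YE_+=\int_0^\infty e^{tZ}E_-[Y,Z]E_+e^{-tZ}dt$. Iterating and using \eqref{comm},
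\begin{equation}\label{off}
\|E_-YE_+\|\le C_j(h^2/r^2)^j\ \text{ for all }j,\qquad\text{so }E_-YE_+=O(h^\infty).
\end{equation}
Put $\chi_k=\chi(Z/r^2+k)$. On the range of $\chi_k$ we have $\|A^*u\|^2=\|Au\|^2-\langle Zu,u\rangle\ge kr^2\|u\|^2$. By \eqref{off},
\[
A^*\chi_kf=s\chi_ke+[A^*,\chi_k]\chi_{k-2}f+O(h^\infty).
\]
With \eqref{cut}, this gives $\sqrt k\,r\|\chi_kf\|\le2s+C_1r\|\chi_{k-2}f\|$. So $\|\chi_kf\|\le s/r+\frac12\|\chi_{k-2}f\|$ for all $k$ larger than a constant. Since $s\ge h^K$, iteration yields an index $k\asymp\log N$ with $\|\chi_kf\|\le3s/r$.

4. Let $\tau=(k+2)r^2$ and $B=\chi(Z/\tau+1)$. Then $B\le\chi_k^2$, and $(1-\chi_k)[A,B]=O(h^\infty)$ by \eqref{off}. Hence \eqref{ident} and \eqref{cut} give
\[
\langle Be,e\rangle\le\frac{9s^2}{r^2}+\frac{3C_1h^2}{\tau r}+O(h^\infty)\le\frac12 .
\]
The vector $u=(1-B)e$ therefore satisfies $\langle u,e\rangle\ge1/2$. Also $\|Au\|\lesssim r$ and $-\langle Zu,u\rangle\le2\tau$, so $\langle Tu,u\rangle\lesssim\tau$. Now \eqref{goal} follows from $|\langle u,e\rangle|^2\le\langle Tu,u\rangle\langle T^{-1}e,e\rangle$.

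5. For $N^{-K}\le\eta\le r$,
\[
0\le\cM_r-\cM_\eta\le\sum_{s_j\ge h^{K+1}}\frac{r^2}{s_j^2+r^2}+\frac{nh^{2K+2}}{\eta^2}.
\]
So \eqref{flat} follows from \eqref{small}, with $K+1$ in place of $K$, and Proposition~\ref{p:trace}.
\end{proof}

\section{Perturbation by a random matrix}\label{s:rand}
For $R\in[1,\infty]$ put $\gamma_R=\E(|q|^2-R)_+$ and $\alpha_R=\E\min(|q|^2,R)^2$. Fix $R$ with $\gamma_R\le1/2$ and $\alpha_R<\infty$. If $\E|q|^4<\infty$ we may take $R=\infty$, and then $\gamma_R=0$.

\subsection{The determinant and its second moment}
\begin{lem}\label{l:mart}
Let $M$ be a deterministic $n\times n$ matrix and $Y=M+Q$. Then
\begin{equation}\label{second}
\E|\det Y|^2=\int_0^\infty e^{-t}\det(MM^*+t)\,dt .
\end{equation}
Let $0<\tau\le1$, $\ell=\log(4(\|M\|^2+n)/\tau)$ and $t\ge0$. With probability at least $1-e^{-t}$,
\[
\log\det(YY^*+\tau)\ge\log\E\det(YY^*+\tau)-2n\gamma_R-\ell\,(C\alpha_R\log n+t).
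\]
\end{lem}
\begin{proof}
1. For a set $J$ of indices, let $G(J)$ be the Gram determinant of the rows outside $J$, and let $\pi_J$ be the orthogonal projection onto the complement of their span. If $i\in J$ and the $i$th row is $y$, then $G(J\setminus\{i\})=G(J)\|\pi_Jy\|^2$. When $G(J)\ne0$, the rank of $\pi_J$ is $|J|$. So averaging over the noise in row $i$ amounts to deleting that noise and adding $|J|G(J)$.

Let $H_I$ be the conditional expectation of $\det(YY^*+\tau)=\sum_T\tau^{|T|}G(T)$ given the rows outside $I$. Iterating the above rule,
\begin{equation}\label{HI}
H_I=\sum_T\ \sum_{S\subset I\setminus T}\tau^{|T|}\frac{(|S|+|T|)!}{|T|!}\,G(S\cup T),
\end{equation}
where $G$ is now computed with the noise deleted from the rows in $I$. Taking $\tau=0$ and $I=\{1,\dots,n\}$ gives \eqref{second}.

2. For $i\in I$, formula \eqref{HI} shows that $H_{I\setminus\{i\}}=a_i+\langle B_iy,y\rangle$ as a function of the $i$th row $y$. Here $a_i\ge0$, and
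\[
B_i=\sum_T\ \sum_{i\in S\subset I\setminus T}\tau^{|T|}\frac{(|S|+|T|-1)!}{|T|!}\,G(S\cup T)\,\pi_{S\cup T}.
\]
Each set $S$ occurs for $|S|$ values of $i$, so $\sum_{i\in I}\|B_i\|\le H_I$. We expose the rows one at a time, always choosing next the index $i\in I$ with the smallest $\|B_i\|$. This choice depends only on the rows already exposed, and $B=B_i$ satisfies $\|B\|\le H_I/|I|$.

3. Condition on the exposed rows and let $\xi=H_{I\setminus\{i\}}/H_I$. The determinant of $YY^*+\tau$ is its $(i,i)$ minor, which does not involve $y$, times a Schur complement lying in $[\tau,\tau+\|y\|^2]$. Hence $\xi\ge e^{-\ell}$.

Write $y=y_0+(q_1,\dots,q_n)$, so that $H_I=a_i+\langle By_0,y_0\rangle+\tr B$. Let $\xi'\le\xi$ be obtained by replacing $|q_j|^2$ with $\min(|q_j|^2,R)$ in the terms $B_{jj}|q_j|^2$. Its mean $a$ lies in $[1-\gamma_R,1]$. Estimating the linear, diagonal and off-diagonal terms separately,
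\[
\operatorname{Var}\xi'\lesssim\alpha_R\frac{\|By_0\|^2+\|B\|_\HS^2}{H_I^2}\le\alpha_R\frac{\|B\|}{H_I}\le\frac{\alpha_R}{|I|}.
\]
The function $g(x)=\max(x,e^{-\ell})^{-1/\ell}$ is non-increasing and at most $e$. Its first two derivatives on $]1/4,\infty[$ are bounded by an absolute constant. So $g(x)\le g(a)+g'(a)(x-a)+C(x-a)^2$ for all real $x$, and
\[
\E\,\xi^{-1/\ell}\le\E\,g(\xi')\le\exp\big(2\gamma_R/\ell+C\alpha_R/|I|\big).
\]
Multiply over the $n$ steps and apply Markov's inequality.
\end{proof}

\subsection{Polynomially small coupling}
Put $\Psi(z)=\frac12\log\E|\det(X-z)|^2$. Then
\begin{equation}\label{Psi}
\Psi=\max_{\delta\le\eta\le\sigma}\Big(\Phi_\eta-\frac{\eta^2}{2\delta^2}\Big)+O(\log N).
\end{equation}
Indeed, by \eqref{second}, $e^{2\Psi}=\int_0^\infty e^{\varphi(t)}dt$ with $\varphi(t)=2\Phi_{\delta\sqrt t}-t$. Since $-1\le\varphi'\le n/t-1$, this integral lies between $e^{\varphi_*}$ and $Cne^{\varphi_*}$, where $\varphi_*=\max_{[1,n]}\varphi$.

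We use the following theorem of Tao and Vu \cite[Theorem 2.1]{TV1}, valid for any entry law of finite non-zero variance. For every $K'>0$ there is $B>0$ such that, for deterministic $M$ with $\|M\|\le n^{K'}$,
\begin{equation}\label{TV}
\PP\big(s_{\min}(M+Q)\le n^{-B}\big)\lesssim n^{-K'}.
\end{equation}

\begin{prop}\label{p:poly}
Fix $K,K_0\ge1$ and let $N^{-K_0}\le\delta\le N^{-d/2}$. With probability $1-O(N^{-K})$ there is a function $U'\ge0$ with $\int_\DD U'dz\le N^{-2}$ such that
\[
|U-\Psi|\le n\gamma_R+C(\log N)^2+U'\quad\text{on }\DD .
\]
\end{prop}
\begin{proof}
Fix $z$ and a large $K'$. Markov's inequality gives $U(z)\le\Psi(z)+K'\log N$ with probability $1-O(N^{-K'})$. For the lower bound, apply Lemma~\ref{l:mart} with $M=A/\delta$, $\tau=n^{-2B-1}$ and $t=K'\log N$. Then $\ell\lesssim\log N$, and outside the event in \eqref{TV} we have $\det(YY^*+\tau)\le e|\det Y|^2$. Thus $|U(z)-\Psi(z)|\le n\gamma_R+C(\log N)^2$ with probability $1-O(N^{-K'})$.

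By Fubini's theorem and Markov's inequality, with probability $1-O(N^{-K})$ this bound fails only on a set of area at most $N^{K-K'}$, and $\|X\|\le N^{K+d}$. The latter implies $\|U\|_{L^2(\DD)}\lesssim n\log N$, since $U$ is a sum of $n$ logarithms. Also $|\Psi|\lesssim n\log N$ by \eqref{Psi}. Let $U'$ be $|U-\Psi|$ on the exceptional set and $0$ elsewhere, and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Smaller coupling}
For smaller $\delta$, the bound \eqref{TV} is not available. We replace it with Proposition~\ref{p:app}, which concerns several values of $z$ at once. Put $r_0=N^{-2/3}$, and tile the plane by squares of side $\ell_0=r_0/(10n)$.

\begin{prop}\label{p:exp}
Fix $K\ge1$ and let $\delta\le N^{-K_0}$, where $K_0=K+2d+2$. With probability $1-O(N^{-K})$, every square $\square\subset\DD$ of the tiling satisfies
\[
\int_\square|U-\Phi_{r_0}|\,dz\lesssim\int_\square\big(1+\cM_{r_0}\log\delta^{-1}\big)\,dz .
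\]
\end{prop}
\begin{proof}
With the stated probability, $\delta\|Q\|_\HS\le r_0/(2n)$. By Proposition~\ref{p:app} and a union bound, we may also assume that every square contains a point $z$ with $s_{\min}(X-z)\ge\delta^C$.

For $z'\in D(z,2\ell_0)$, the singular values of $X-z'$ differ from the $s_j(z)$ by at most $r_0/n$. Hence $U\le\Phi_{r_0}(z)+1$ on this disc. At its centre, treat the indices with $s_j\ge r_0$ and $s_j<r_0$ separately. There are at most $2\cM_{r_0}(z)$ of the latter, and we get
\[
U(z)\ge\Phi_{r_0}(z)-C\cM_{r_0}(z)\log\delta^{-1}-2 .
\]
Since $U$ is subharmonic, the mean of the non-negative function $\Phi_{r_0}(z)+1-U$ over the disc is at most $3+C\cM_{r_0}(z)\log\delta^{-1}$. The disc contains the square. On it $\Phi_{r_0}$ varies by $O(1)$ and $\cM_{r_0}$ by a bounded factor.
\end{proof}

\section{Counting eigenvalues}\label{s:count}
\subsection{Proof of Theorem~\ref{t:main}}
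1. Let $\Omega\in\mathcal L(C_0)$ and $h\le\eta\le r\le1$. By \eqref{reg}, the area of $\partial_{2r}\Omega$ is $O(r)$. Decomposing the plane into dyadic annuli around $p(\rho)$, and using \eqref{reg} and $|p-p_0|\lesssim r$, we get
\begin{equation}\label{strip}
\int_{\partial_{2r}\Omega}\cD_\eta\,dz\lesssim\log(2r/\eta)\,\cR_\Omega(r).
\end{equation}
Mollification gives smooth functions $0\le f_-\le1_\Omega\le f_+\le1$ that equal $1_\Omega$ outside $\partial_r\Omega$ and satisfy $|\nabla^jf_\pm|\lesssim r^{-j}$. It suffices to estimate $\sum f(\zeta)-n\mu(\Omega)$ for $f=f_\pm$, where $\zeta$ runs over the eigenvalues of $X$.

We have $\Delta\phi_\eta=2\pi\,(p_*d\rho)*\varrho_\eta$, with the probability density $\varrho_\eta(w)=\eta^2/(\pi(|w|^2+\eta^2)^2)$. Its mass outside $D(0,t)$ is $\eta^2/(t^2+\eta^2)$. So $|(f*\varrho_\eta)(p)-1_\Omega(p_0)|\lesssim r/(r+\dist(p_0,\partial\Omega))$, and
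\begin{equation}\label{girko}
\sum_\zeta f(\zeta)-n\mu(\Omega)=\frac1{2\pi}\int(U-n\phi_\eta)\Delta f\,dz+O\big(n\cR_\Omega(r)\big).
\end{equation}

2. Let $K_0=K+2d+2$ and suppose $\delta\ge N^{-K_0}$. Then $r\ge\sigma+N^{-2/3}$. Integrating \eqref{flat} gives, for $\delta\le\eta\le\sigma$,
\[
\Phi_\eta=\Phi_r-n\cB_r\log(r/\eta)+O\big(nr^2\cD_r(\log N)^2\big).
\]
The function $g(x)=\max_{\delta\le\eta\le\sigma}(-x\log(r/\eta)-\eta^2/(2\delta^2))$ is Lipschitz with constant $O(\log N)$. Put $V=nv_r+g(n\cB_r)$. By \eqref{Psi} and Propositions~\ref{p:trace} and~\ref{p:det},
\[
\Psi=n\phi_r+V+O\big((nr^2\cD_r+1)(\log N)^2\big),\qquad|\nabla V|\lesssim nr\cD_r\log N .
\]
Insert this and Proposition~\ref{p:poly}, with $R=\infty$, into \eqref{girko} with $\eta=r$. Integrate the term containing $V$ by parts once. The integral in \eqref{girko} is then bounded by a constant times
\[
(\log N)^2\int_{\partial_r\Omega}\big(n\cD_r+r^{-2}\big)\,dz+r^{-2}N^{-2}.
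\]
Now \eqref{strip} gives \eqref{main}.

3. Suppose $\delta<N^{-K_0}$, so that $r^2\ge N^{-1}\log\delta^{-1}$. Use \eqref{girko} with $\eta=r_0$. By Proposition~\ref{p:det} and \eqref{strip}, the contribution of $\Phi_{r_0}-n\phi_{r_0}$ is $O(n\cR_\Omega(r)(\log N)^2)$. By \eqref{Mbound}, $\cM_{r_0}\lesssim nh\cD_{r_0}$. So by Proposition~\ref{p:exp}, the contribution of $U-\Phi_{r_0}$ is at most a constant times
\[
r^{-2}\int_{\partial_{2r}\Omega}\big(1+nh\cD_{r_0}\log\delta^{-1}\big)\,dz\lesssim\frac1r+n\cR_\Omega(r)\log N .
\]
In both cases the event used depends on neither $\Omega$ nor $r$. \qed

\subsection{Proof of Theorem~\ref{t:d1}}
Here $n=N$. Put $r=N^{-3/4}$, so that $\sigma\le r$. We write $a\prec b$ if $|a|\le C_\varepsilon N^\varepsilon b$ for every $\varepsilon>0$, and $\|\cdot\|_2$ for the $L^2$ norm in the probability space. The reduction to a Gaussian matrix of bounded size in Step 2 is the one behind \cite{NV}.

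1. \emph{Singular values.} Let $z$ lie in a small fixed neighbourhood of $\partial\Omega$. In dimension one, $\beta/h$ is the Jacobian of $p$ up to sign. So $\lambda^2\gtrsim h$, and $p_*d\rho$ has a bounded density near $\partial\Omega$. Therefore $(z,r)$ is admissible, $\cD_r\prec1$ and $\cR_\Omega(r)\prec r$. Proposition~\ref{p:det} gives
\[
\Phi_r-N\phi_r-Nv_r\prec N^{-1/2},\qquad\nabla v_r\prec N^{-1}.
\]
Apply \eqref{small} with $r_0$ in place of $r$ and with arbitrary $K$. It shows that the singular values fall into two groups. The first consists of $m$ values that are $O(h^\infty)$. The others form a diagonal matrix $S$ with $\|S^{-1}\|_\HS^2\prec N$. The number $m$ is bounded by \eqref{Mbound}, and locally constant because of the gap between the groups. Also $\Phi_r-m\log r-\log\det S\prec Nr^2=N^{-1/2}$.

2. \emph{Reduction.} In bases of singular vectors,
\[
X-z=\begin{pmatrix}S_0+\delta G&\delta G_{12}\\\delta G_{21}&S+\delta G_{22}\end{pmatrix},\qquad S_0=O(h^\infty).
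\]
The blocks $G=G(z)$, $G_{12}$, $G_{21}$, $G_{22}$ are independent standard Gaussian matrices, and $G$ is $m\times m$. For a standard Gaussian matrix $G'$ of size $k$ and any deterministic $Y$, we have $\PP(\|(G'+Y)^{-1}\|>t)\lesssim kt^{-2}$; see \cite{SST} and \cite[Appendix A]{Vo}. This bounds the moments of all log-determinants below by powers of $N$. We may therefore discard the exponentially unlikely event $\|G_{22}\|>3\sqrt N$.

Then $\|\delta S^{-1}G_{22}\|_\HS^2\prec N\sigma^2\le N^{-1/2}$, while $\|\tr(\delta S^{-1}G_{22})\|_2\prec\sigma$. Expanding the logarithm,
\[
\big\|\log|\det(S+\delta G_{22})|-\log\det S\big\|_2\prec N^{-1/2}.
\]
The Schur complement of this block is $\delta(G+Y)$, where $Y=S_0/\delta-\delta G_{12}(S+\delta G_{22})^{-1}G_{21}$ is independent of $G$ and $\E\|Y\|^2\prec\sigma^2$. Using $\log(1+x)\lesssim x^{3/4}$,
\[
\big|\log|\det(G+Y)|-\log|\det G|\big|\lesssim\|Y\|^{3/4}\big(\|G^{-1}\|+\|(G+Y)^{-1}\|\big)^{3/4}.
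\]
The right side has $L^2$ norm $\prec\sigma^{3/4}\le N^{-1/2}$. Let $\Xi(z)=\log|\det G(z)|-\E\log|\det G(z)|$. Absorbing locally constant terms into $v_r$, we obtain
\begin{equation}\label{d1}
U=N\phi_r+Nv_r+\Xi+\Xi',\qquad\|\Xi(z)\|_2\lesssim1,\quad\|\Xi'(z)\|_2\prec N^{-1/2}.
\end{equation}
By \eqref{girko} with $\eta=r$, it remains to show that $\|\int\Xi\,\Delta f\,dz\|_2\prec N^{1/4}$ for $f=f_\pm$.

3. \emph{Decorrelation.} Let $e,e'$ be unit vectors such that $Ae$ and $(P-z')e'$ are $O(h^\infty)$. For every $k$, \eqref{comm} gives
\[
\|A^{*k}e\|^2=\langle\ad_A^k(A^{*k})e,e\rangle+O(h^\infty)=O(h^k).
\]
Also $(z'-z)^k\langle e',e\rangle=\langle e',A^{*k}e\rangle+O(h^\infty)$. So if $|z-z'|\ge N^{-1/2+\varepsilon}$, then $\langle e',e\rangle=O(h^\infty)$, and the entries of $G(z)$ and $G(z')$ have covariances $O(h^\infty)$.

By Gebelein's inequality \cite[Chapter 10]{Ja}, the correlation between functions of two jointly Gaussian standard vectors is at most the norm of their cross-covariance matrix. Hence $\E\,\Xi(z)\Xi(z')=O(h^\infty)$ for such $z,z'$.

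4. \emph{Summation along the boundary.} Let $\ell=N^{-1/2}$, and let $f_0$ be defined like $f$, with $\ell$ in place of $r$. Take a partition of unity on $\partial_\ell\Omega$ by $O(1/\ell)$ functions $\psi_j\ge0$, supported in discs of radius $3\ell$ with bounded overlap, such that $|\nabla^k\psi_j|\lesssim\ell^{-k}$. With $g_j=\psi_j(f-f_0)$,
\[
\int\Xi\,\Delta f\,dz=\sum_j\xi_j,\qquad\xi_j=\int\Xi\,(\psi_j\Delta f_0+\Delta g_j)\,dz .
\]
For $g=g_j$ or $g=\psi_j$ we have $\int|g|\lesssim\ell^2$, $\int|\nabla g|\lesssim\ell$ and $\int|\Delta g|\lesssim\ell/r$. As $\Delta\phi_r$ is bounded near $\partial\Omega$, \eqref{d1} gives
\[
\Big\|\int\Xi\,\Delta g-\int g\,\Delta U\Big\|_2\prec1 .
\]
Taking $g=\psi_j$, for which $\int|\Delta g|\lesssim1$, we find $\|\int\psi_j\Delta U\|_2\prec1$. Since $\Delta U\ge0$ and $|g_j|\le\psi_j$, the case $g=g_j$ now gives $\|\xi_j\|_2\prec1$.

By Step 3, $\E\,\xi_i\xi_j=O(h^\infty)$ except for $O(N^{2\varepsilon})$ indices $j$ for each $i$. So $\E(\sum\xi_j)^2\prec1/\ell=N^{1/2}$. \qed

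\section{Weak convergence of the empirical measure}
\begin{proof}[Proof of Theorem~\ref{t:conv}]
1. Assume (a), and fix $f\in C_c^\infty(\C)$. We claim that for every large finite $R$, with probability $1-O(N^{-2})$,
\begin{equation}\label{claim}
|\mu_N(f)-\mu(f)|\le\gamma_R\|\Delta f\|_{L^1}+o(1),
\end{equation}
where the $o(1)$ is deterministic. Since $\gamma_R\to0$ as $R\to\infty$, the Borel--Cantelli lemma and a countable dense set of functions $f$ then give almost sure vague convergence. The limit is a probability measure, so (b) follows.

For any sequence $r\to0$ with $r\ge r_0$, Proposition~\ref{p:det} gives $(2\pi n)^{-1}\int\Phi_r\Delta f\,dz\to\mu(f)$. It thus suffices to compare $U$ with such a $\Phi_r$. By \eqref{Mbound},
\begin{equation}\label{Mint}
\int_\DD\cM_r\,dz\lesssim n\big(r^2\log(2/r)+h\big).
\end{equation}
Take $K=2$ and $K_0=2d+4$. If $\delta\le N^{-K_0}$, then Proposition~\ref{p:exp} and \eqref{Mint} give
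\[
\int|U-\Phi_{r_0}|\,|\Delta f|\,dz\lesssim1+nh\log\delta^{-1}=o(n).
\]
If $\delta>N^{-K_0}$, take $r=\sigma+r_0$ and $\eta=\max(\delta,\sigma^2)$. Then $\log(r/\eta)\lesssim\log(2/r)$ and $\eta^2/\delta^2\le1+n\sigma^2$. As $\cM$ increases with its index, \eqref{Psi} gives
\[
|\Psi-\Phi_r|\lesssim\cM_r\log(2/r)+n\sigma^2+\log N .
\]
By \eqref{Mint}, the integral of the right side over $\DD$ is $o(n)$. Proposition~\ref{p:poly} completes the proof of \eqref{claim}.

2. Clearly (b) implies (c). Assume that (a) fails. If $\sigma\ge c>0$ along a subsequence, take $p=0$. The circular law \cite{TV2} states that the empirical eigenvalue measure of $Q/\sqrt n$ converges in probability to the uniform law on the unit disc. So $\mu_N$ does not converge to the point mass at $0$.

Otherwise $\delta\le e^{-cN}$ along a subsequence, for some $c\in\,]0,1[$. Take $p=e^{2\pi ix_1}+e^{2\pi i\xi_1}$. Then $P$ is a sum of two unitary matrices of order $N$ that commute up to a primitive $N$th root of unity. The Gaussian binomial formula gives $P^N=2$, so
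\[
(z-P)^{-1}=(z^N-2)^{-1}\sum_{j<N}z^{N-1-j}P^j .
\]
For $|z|\ge2e^{-c/2}$ this has norm at most $2Ne^{cN/2}$. Hence, with probability tending to $1$, the matrix $X$ has no eigenvalue in that region. But $\mu$ gives positive mass to its interior, so (c) fails.
\end{proof}

\section{Optimality of the remainder}\label{s:opt}
The following is a discrete case of the subelliptic estimate of \cite{DSZ}.

\begin{lem}\label{l:flag}
Let $P$ be the quantization of \eqref{flag}. If $\Rea z\ge1$ and $|\Ima z|\le1/2$, then $\|(P-z)u\|\gtrsim N^{-2/3}\|u\|$ for all $u$.
\end{lem}
\begin{proof}
Write $P-z=-V+iY$ with $V,Y$ self-adjoint. Then $V\ge V_0=(1-\cos2\pi x)_N\ge0$. Let $\|u\|=1$ and $\varepsilon=\|(P-z)u\|$, and suppose $\varepsilon\le ch^{2/3}$ with $c$ small.

We have $\langle V_0u,u\rangle\le\varepsilon$, so $\|V_0u\|^2$ and $\|(\sin2\pi x)_Nu\|^2$ are at most $2\varepsilon$. Hence $B=(\sin2\pi x\,\sin2\pi\xi)_N$ satisfies $\|Bu\|\lesssim\varepsilon^{1/2}+h$. The commutator $[V,Y]$ is a constant multiple of $hB$ up to $O(h^2)$. Therefore
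\[
\|Yu\|^2\le\varepsilon^2+|\langle[V,Y]u,u\rangle|\lesssim\varepsilon^2+h\varepsilon^{1/2}+h^2 .
\]
On the other hand,
\[
i[B,Y]=4\pi^2h(1-V_0)\big(1-(Y+\Ima z)^2\big)+O(h^2),
\]
whose expectation in $u$ is at least $h$ in modulus. So $h\le2\|Yu\|\|Bu\|\lesssim(c^{3/4}+o(1))h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
For $\kappa=3/4$ take $p=\cos2\pi x_1+i\cos2\pi\xi_1$ and $a=1$. For $\kappa=1$ add $\cos2\pi x_2$ to this symbol and take $a=2$. In the region $a-\frac12<\Rea z<a$, $|\Ima z|<\frac34$, the density of $\mu$ is comparable to $(a-\Rea z)^{2\kappa-2}$. It vanishes for $\Rea z>a$. So \eqref{vol} holds for the domains constructed below.

In both cases $P$ is a direct sum of Scottish flag operators shifted by real numbers $\le a-1$. By Lata{\l}a's theorem \cite{La}, $\E\|Q\|\lesssim\sqrt n$. Lemma~\ref{l:flag} thus gives $c_1\in\,]0,1/4[$ such that, with probability tending to $1$, the matrix $X$ has no eigenvalue in
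\[
\{\Rea z\ge a-c_1N^{-2/3},\ |\Ima z|\le1/2\}.
\]
Let $N_k=2^k$. Let $t_k$, $k\ge1$, be tent functions of height $c_1N_k^{-2/3}$ on disjoint intervals of length $1/(2k^2)$ in $]-\frac12,\frac12[$. For $\omega=(\omega_k)_{k\ge1}$ with $\omega_k\in\{0,1\}$, put
\[
\Omega_\omega=\Big\{|\Ima z|<\tfrac12,\ \ a-\sum_k\omega_kt_k(\Ima z)<\Rea z<a+1\Big\}.
\]
These are Lipschitz domains. For $N=N_k$, on the above event, switching $\omega_k$ leaves the number of eigenvalues in $\Omega_\omega$ unchanged. It changes $N^d\mu(\Omega_\omega)$ by at least $2b_k$, where $b_k=ck^{-2}N_k^{d-\frac23(2\kappa-1)}$.

Hence the average of $\PP(|\cE_{N_k}(\Omega_\omega)|\ge b_k)$ over uniformly distributed $\omega$ is at least $\frac12-o(1)$. By Fatou's lemma, for some $\omega$ the upper limit of these probabilities is at least $\frac12$.
\end{proof}

\begin{rem}\label{r:opt}\upshape
The other two ingredients of Theorem~\ref{t:main} are also needed. For $p=0$, the circular law puts a positive proportion of the eigenvalues at distance at least $\sigma/2$ from the support of $\mu$. So the term $\sigma$ cannot be removed from $r_*$.

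For $d=1$, no bound $o(N^{1/2})$ holds simultaneously for all uniformly Lipschitz domains. In a region where the density of $\mu$ is bounded above and below, line up $\asymp N^{1/2}$ squares of side $cN^{-1/2}$, each of $N\mu$-mass less than $1/2$. If the middle part of a square contains an eigenvalue, a Lipschitz graph can pass above or below it. If not, the graph can be moved within that part without crossing any eigenvalue. In either case $\cE_N$ changes by at least a positive constant, and the choices in different squares can be made separately.
\end{rem}

\appendix
\section{Estimate on the smallest singular value}\label{s:app}
For discrete laws, estimates of the type \eqref{TV} depend on the norm of the shift; see \cite{JSS}. The next statement holds for every $\delta$. Steps 1 and 2 adapt the arguments of Koml\'os and Odlyzko and the distance method of \cite{RV}. Step 4 is the argument of Hal\'asz \cite{Hal}.

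\begin{prop}\label{p:app}
For every integer $K\ge1$ there are $m,C_*$, depending only on $K$ and the law of $q$, with the following property. Let $\|P\|\le K$ and $0<\delta\le1$. Let $z_1,\dots,z_m\in D(0,K)$ have mutual distances at least $n^{-K}$. Then
\[
\PP\big(s_{\min}(P+\delta Q-z_j)\le(\delta/n)^{C_*}\text{ for all }j\big)\lesssim n^{-K}.
\]
\end{prop}
\begin{proof}
Put $\omega=\delta/n$ and $\varepsilon=\omega^{C_*}$. Write $a\preceq b$, or $b\succeq a$, if $a\le\omega^{-C}b$ with $C$ independent of $C_*$. We choose $C_*$ last, so large that each of the finitely many relations $\varepsilon\succeq1$ met below is false. Fix $c_1>0$ such that $\PP(|q-w|\le c_1)\le1-c_1$ for all $w\in\C$.

1. Let $F\subset\C^{n'}$ be a subspace of dimension $k<n'\le n$. Choosing a minor of maximal modulus, we find $k$ coordinates of which, on $F$, all the others are linear combinations with coefficients of modulus at most $1$. Condition on these $k$ coordinates. We see that a vector with independent coordinates, each a shifted copy of $\delta q$, lies within $c_1\delta/n$ of $F$ with probability at most $(1-c_1)^{n'-k}$.

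Apply this to each column of the submatrix $X_{S^c,S}$ and the span of its other columns. Take a union bound over all $S$ with $|S|\le cn$, where $c>0$ is small and depends only on $c_1$. Do the same for $X^T$. We obtain an event $\mathcal A$ of probability $1-O(n^{-K})$ on which $\|X\|\le n^{K+2}$ and
\begin{equation}\label{expand}
\|(Xv)_{S^c}\|,\ \|(X^Tv)_{S^c}\|\ge\omega^2\|v\|\quad\text{if $|S|\le cn$ and $v$ is supported in $S$}.
\end{equation}

2. Assume $\mathcal A$, and let $u$ be a unit vector with $\|(X-z_j)^Tu\|\le\varepsilon$. Apply \eqref{expand} to the restriction of $u$ to its $\lfloor cn\rfloor$ largest coordinates. It shows that the rest of $u$ has norm $\succeq1$. So $|u_i|\succeq1$ for at least $cn$ indices $i$.

Let $v_{ij}$ be a unit vector annihilated by all rows of $X-z_j$ except the $i$th, chosen as a measurable function of those rows. Pairing $(X-z_j)v_{ij}$ with $u$ shows that, for these $i$,
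\begin{equation}\label{bad}
\|(X-z_j)v_{ij}\|\preceq\varepsilon .
\end{equation}
Let $k=2K+2$ and $m=\lceil2k/c\rceil$. If $s_{\min}(X-z_j)\le\varepsilon$ for all $j$, then some $i$ satisfies \eqref{bad} for $2k$ values of $j$. By a union bound, it suffices to fix $i$ and these $2k$ values, and to show that $\mathcal A$ and \eqref{bad} hold together with probability $O(n^{-k/2})$.

3. Assume $\mathcal A$ and \eqref{bad}. Let $V$ be the $n\times2k$ matrix with columns $v_{ij}$, and let $D=\operatorname{diag}(z_j)$. Then $\|XV-VD\|\preceq\varepsilon$. Applying $\prod_{l\ne j}(X-z_l)$ to $Va$ isolates the $j$th coordinate of $a$. Hence $\|Va\|\succeq\|a\|$ for all $a\in\C^{2k}$.

Let $|S|\le cn$, and let $s$ be the $k$th largest singular value of the matrix formed by the rows of $V$ outside $S$. There is a subspace $F\subset\C^{2k}$ of dimension $k+1$ on which $\|(Va)_{S^c}\|\le s\|a\|$. By counting dimensions, some unit vector $a\in F$ has $Da\in F$. The restriction $v$ of $Va$ to $S$ then satisfies
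\[
\|v\|\ge\|Va\|-s,\qquad\|(Xv)_{S^c}\|\preceq s+\varepsilon .
\]
By \eqref{expand}, $s\succeq1$. By the Cauchy--Binet formula, some $k$ rows of $V$ outside $S$ form a matrix whose $k$th singular value is $\succeq1$. Repeating this, we find $L=\lfloor cn/k\rfloor$ disjoint such groups of rows.

4. Condition on all rows of $X$ except the $i$th. This fixes $V$, and we may assume that it has the property just found. Let $a_l$ be the rows of $V$, and let $q_l$ be the entries of the $i$th row of $Q$. Then \eqref{bad} confines $Y=\sum q_la_l$ to a fixed ball $B(y,\varrho)$ with $\varrho\preceq\varepsilon$.

Let $\varphi(\zeta)=\E e^{i\Rea(q\zeta)}$, and let $\theta$ be $1/\varrho$ times a standard complex Gaussian vector in $\C^{2k}$. By the Fourier transform of the Gaussian and H\"older's inequality,
\[
\PP(|Y-y|\le\varrho)\lesssim\E e^{-|Y-y|^2/(4\varrho^2)}\le\E_\theta\prod_l|\varphi(\theta\cdot a_l)|\le\max_J\E_\theta\prod_{l\in J}|\varphi(\theta\cdot a_l)|^L,
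\]
where $J$ runs over the $L$ groups. The Gaussian vector $(\theta\cdot a_l)_{l\in J}$ has covariance at least the identity. It is therefore a standard Gaussian vector plus an independent vector. So the last expression is at most $(\sup_\zeta\E|\varphi(\zeta+g)|^L)^k$, where $g$ is a standard complex Gaussian.

Let $\tilde q$ be the difference of two independent copies of $q$. Then $|\varphi(\zeta)|^2=\E\cos\Rea(\tilde q\zeta)$ and $\PP(|\tilde q|\ge c_1)\ge c_1$. By Jensen's inequality,
\[
|\varphi(\zeta)|^L\le\E\Big[e^{-\frac12c_1L(1-\cos\Rea(\tilde q\zeta))}\ \Big|\ |\tilde q|\ge c_1\Big].
\]
For $|\tilde q|\ge c_1$, the variable $\Rea(\tilde q(\zeta+g))$ has a uniformly bounded density modulo $2\pi$. Hence $\E|\varphi(\zeta+g)|^L\lesssim L^{-1/2}$, which gives the required bound $O(n^{-k/2})$.
\end{proof}

\end{document}
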